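\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\bmu}{\bs{\mu}}
\newcommand{\bh}{\bs{h}}
\newcommand{\be}{\bs{e}}
\newcommand{\bv}{\bs{v}}
\newcommand{\br}{\bs{r}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{A short proof of the corner representation\\ for the Stokes double layer equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
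\maketitle

\begin{abstract}
The density in the double layer formulation of Stokes flow is usually singular at a corner. Rachh and Serkh proved that, for all but countably many angles, polynomial velocity data of degree $N$ are matched with error $O(t^{N+1})$ by a unique combination of certain complex powers of the distance $t$ from the corner. Their proof shows that a determinant is analytic in the angle and computes its limit as the corner flattens. We give a short proof that works at a fixed angle. The exponent of each power is a rational function of degree two of the direction of its vector coefficient. In this variable the linear system for the coefficients becomes a scalar system of Cauchy type, and its invertibility follows from partial fractions. For the exponents of Rachh and Serkh, the exceptional set is finite for each $N$. If other roots of the same equations are allowed, exactly one exceptional angle remains in each parity class.
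\end{abstract}

\noindent\textbf{\textit{Keywords:}} Integral equations, Stokes flow, Corners, Singular powers, Cauchy matrices

\section{Introduction}

Potential theory turns the velocity boundary value problem for Stokes flow into an integral equation of the second kind. On a smooth boundary, smooth data give a smooth density. At a corner the density is singular, and an efficient discretization depends on knowing the form of the singularity.

For the differential equation, the singular exponents have been known since the work of Dean and Montagnon~\cite{DM}, Williams~\cite{W} and Moffatt~\cite{Mof}; see also~\cite{KMR}. The Mellin symbols of the Stokes layer potentials on a sector were studied by Mitrea~\cite{Mit} and by Mitrea, Ott and Tucker~\cite{MOT}. For Laplace's equation on a wedge of finite length, Serkh and Rokhlin~\cite{SR,S} showed that explicit singular powers produce smooth boundary values and that they reproduce polynomial data to any prescribed order.

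Rachh and Serkh~\cite{RS} obtained the corresponding result for Stokes flow. They split the equation on a wedge into two parity classes and exhibit $2N+2$ vector-valued powers in each class. Their main theorem \cite[Sections 4.1.2 and 4.2.2]{RS} says that, for all but countably many angles, every polynomial velocity of degree at most $N$ is matched with error $O(t^{N+1})$ by a unique combination of these powers. The difficulty is to invert the matrix that takes the coefficients of the powers to the Taylor coefficients of the velocity. To do so, they construct the exponents on a complex domain of angles from the inverse branches of $\sin(w)/w$. They then expand the exponents to third order at the flat angle, compute the limit of the matrix there, and apply the identity theorem to its determinant. Continuation from a degenerate configuration is also used by Hoskins and Rachh~\cite{HR} for triple junctions and by Xie and Lai~\cite{XL} for elastostatics.

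In scalar problems the analogous matrix is a rescaled Cauchy matrix, with entries $1/(n-z_k)$. Hua, Lai, Xie and Zhang~\cite{HLXZ} use this fact for Laplace's equation on a circular cone. In the Stokes problem the entries are instead vectors $\bv_k/(n-z_k)$, and a matrix of that form can be singular even when the $z_k$ are distinct.

In this paper we show that the Stokes problem reduces to the scalar case. In suitable coordinates, every singular power on a wedge of angle $\pi\theta$ has the form
\[
t^{z}\col{\zeta}{1},\qquad\text{with}\qquad z=\frac{\zeta-\zeta^{-1}}{2i\sin(\pi\theta)} .
\]
As a function of $\zeta$, the difference $n-z$ has two zeros, and these account for the two components of the $n$th Taylor coefficient. Partial fractions then show that any choice of distinct singular powers will do (Theorem~\ref{thm:any}). The theorem of Rachh and Serkh follows in both parity classes, with their exponents and with a finite exceptional set (Theorems~\ref{thm:odd} and~\ref{thm:even}). Finiteness is asserted in a remark of~\cite{RS}, with a sketch of an argument.

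The formulation of the problem, the parity splitting, the choice of powers and the expansion in Lemma~\ref{lem:power} are due to~\cite{RS}. What is new here is the reduction to a scalar system and its consequences. No result of~\cite{RS} is assumed. The proofs use only elementary complex analysis and Euler's integral
\begin{equation}\label{eq:euler}
\int_0^\infty\frac{s^z}{s+1}\,ds=-\frac{\pi}{\sin(\pi z)},\qquad -1<\re z<0 .
\end{equation}

Section~\ref{sec:prelim} sets up the equations on the wedge, and Section~\ref{sec:app} applies the integral operator to a power. Section~\ref{sec:main} proves the main results, and Section~\ref{sec:concl} discusses their scope. Appendix~\ref{sec:roots} labels the roots of the equations for the exponents.

\section{Preliminaries}\label{sec:prelim}

Vectors are columns, and $\bv^T$ is the transpose of $\bv$ without conjugation. Powers use the principal logarithm, and $O(\cdot)$ refers to the limit $t\to0^+$. For an interior angle $\pi\theta$ with $0<\theta<2$, we write
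\[
\psi=\pi(1-\theta),\qquad S=\sin\psi=\sin(\pi\theta),\qquad
\alpha_1=\pi+\psi,\qquad \alpha_2=\pi-\psi .
\]
Thus $\alpha_1$ and $\alpha_2$ are the exterior and interior angles, and $|S|=|\sin\alpha_j|<\alpha_j$.

\subsection{Integral equation formulation}

Let $\Gamma$ be the boundary of a plane region, with outward unit normal $\bs\nu$. The Stokes double layer potential with density $\bmu$ has boundary velocity $\bh$ when
\begin{equation}\label{eq:bie}
-\frac12\bmu(\bs x)-\frac1\pi\int_\Gamma
\frac{(\br\cdot\bs\nu(\bs y))\,\br\br^T}{|\br|^4}\,\bmu(\bs y)\,dS_{\bs y}=\bh(\bs x),
\qquad \br=\bs y-\bs x .
\end{equation}

\subsection{Integral equations on the wedge}

Let $\Gamma$ be the wedge given by $\bs\gamma(t)=(t,0)$ for $0\le t<1$ and $\bs\gamma(t)=|t|(\cos\pi\theta,\sin\pi\theta)$ for $-1<t<0$. We describe $\bmu$ and $\bh$ by their tangential and normal components. The kernel in~\eqref{eq:bie} vanishes when $\bs x$ and $\bs y$ lie on the same side. If $\bs x=\bs\gamma(t)$ and $\bs y=\bs\gamma(-s)$ with $s,t>0$, then $\br$ has components $(-t-s\cos\psi,\,-sS)$ at $\bs x$ and $(-s-t\cos\psi,\,tS)$ at $\bs y$.

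By reflection symmetry, \eqref{eq:bie} therefore splits into the two equations $\cL^{\pm}_\theta\bmu=\bh$ on $0<t<1$, where
\begin{equation}\label{eq:L}
\cL^{\pm}_\theta\bmu(t)=-\frac12\bmu(t)\pm\int_0^1\bK_\theta(s,t)\bmu(s)\,ds
\end{equation}
and
\begin{equation}\label{eq:K}
\bK_\theta(s,t)=\frac{tS}{\pi(s^2+t^2+2st\cos\psi)^2}
\col{t+s\cos\psi}{sS}
\begin{bmatrix}s+t\cos\psi& tS\end{bmatrix}.
\end{equation}
The plus sign belongs to densities with odd tangential and even normal component, and the minus sign to the opposite parity. These are the equations of \cite[Section~2.4]{RS}, where the entries of $\bK_\theta$ are called $k_{j,\ell}$. We work on $0<t<1$. The statements for $-1<t<1$ follow on replacing $t^z$ by $|t|^z$ in even components and by $|t|^z\operatorname{sgn}(t)$ in odd ones.

\section{Analytical Apparatus}\label{sec:app}

We now compute $\cL^+_\theta$ on a power. As in the Sherman--Lauricella form of the Stokes equations (see~\cite{GKM}), it helps to use complex components. Let
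\[
\bU\col pq=\col{e^{-i\psi/2}(p+iq)}{e^{i\psi/2}(p-iq)},\qquad
\cT=\bU\cL^+_\theta\bU^{-1}.
\]
Put $\eta=te^{i\psi}$ and $\bs a=\big(e^{i\psi/2}(s+\bar\eta),\,e^{-i\psi/2}(s+\eta)\big)^T$. Then $\bU$ maps the column in~\eqref{eq:K} to $\bs a$, and the row in~\eqref{eq:K} equals $\frac12\bs a^T\bU$. Hence
\begin{equation}\label{eq:UK}
\bU\bK_\theta\bU^{-1}=\frac{tS\,\bs a\bs a^T}{2\pi|s+\eta|^4}
=\frac1{2\pi}
\begin{bmatrix}
S\eta\,(s+\eta)^{-2}& tS\,|s+\eta|^{-2}\\[2pt]
tS\,|s+\eta|^{-2}& S\bar\eta\,(s+\bar\eta)^{-2}
\end{bmatrix}.
\end{equation}
Define
\[
\bM(z)=\begin{bmatrix}zSe^{i\psi z}&\sin(\psi z)\\ \sin(\psi z)&zSe^{-i\psi z}\end{bmatrix},
\qquad
\bA(z)=\frac{\bM(z)}{2\sin(\pi z)}-\frac12\mathbf I .
\]

\begin{lem}\label{lem:power}
Suppose that $\re z>-1$, $z\notin\Z$ and $\bv\in\C^2$. Then, for $0<t<1$,
\begin{equation}\label{eq:power}
\cT[t^z\bv]=\bA(z)\bv\,t^z+\sum_{n=1}^\infty\frac{(-1)^n}{2\pi(n-z)}\,\bM(n)\bv\,t^n .
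\end{equation}
\end{lem}

\begin{proof}
For $|\eta|<1$ with $\eta\notin(-1,0]$, we claim that
\[
J(\eta):=-\int_0^1\frac{s^z}{s+\eta}\,ds
=\frac{\pi\eta^z}{\sin(\pi z)}+\sum_{n=0}^\infty\frac{(-\eta)^n}{n-z}.
\]
If $\eta>0$ and $-1<\re z<0$, write $-\int_0^1=-\int_0^\infty+\int_1^\infty$. The first part is a rescaling of~\eqref{eq:euler}, and the second is evaluated by a geometric series. Both sides are analytic in $\eta$ and in $z$, so the claim follows.

Now take $\eta=te^{i\psi}$, so that $\eta^z=t^ze^{i\psi z}$. Integrated against $s^z$, the diagonal entries of the last matrix in~\eqref{eq:UK} give $S\eta J'(\eta)$ and $S\bar\eta J'(\bar\eta)$. The off-diagonal entries give $(J(\eta)-J(\bar\eta))/(2i)$. Inserting the formula for $J$ yields~\eqref{eq:power}.
\end{proof}

The next lemma collects what we need at integer values of $z$. It involves the vectors
\[
\be=\col{e^{-i\psi/2}}{-e^{i\psi/2}}=-i\,\bU\col01,\qquad
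\bs f=\col{e^{i\psi/2}}{e^{-i\psi/2}} .
\]

\begin{lem}\label{lem:int}
Suppose that $\theta\ne1$.
\begin{enumerate}
\item[(a)] For integers $n\ge2$ we have $|\sin(n\psi)|<n|S|$, and $\bM(n)$ is invertible. Also $\bM(1)=S\bs f\bs f^T$, so that $\bM(1)\be=0$ and $\be^T\bM(1)=0$.
\item[(b)] Formula~\eqref{eq:power} holds at $z=0$, with $\bA(0)=\lim_{z\to0}\bA(z)$. This matrix is invertible.
\item[(c)] The function $\cT[t\be]$ is a power series $\bs b\,t+O(t^2)$, convergent for $|t|<1$, with
\[
\pi\,\be^T\bs b=\pi\theta\cos(\pi\theta)-\sin(\pi\theta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quotient $\sin(n\psi)/S=\sum_{k=0}^{n-1}e^{i(n-1-2k)\psi}$ is a sum of $n$ numbers of modulus one that are not all equal. This gives the inequality, and so $\det\bM(n)=n^2S^2-\sin^2(n\psi)>0$. The formula for $\bM(1)$ is immediate, and $\bs f^T\be=0$.

For (b) and (c) we take limits in~\eqref{eq:power} at fixed $t$. This is allowed by dominated convergence, since $\bM(n)=O(n)$ as $n\to\infty$.

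(b) As $z\to0$,
\[
\bA(z)\to\frac1{2\pi}\begin{bmatrix}S-\pi&\psi\\ \psi&S-\pi\end{bmatrix}.
\]
The eigenvalues of the limit are $(S-\alpha_j)/(2\pi)$, $j=1,2$, and both are negative.

(c) Take $\bv=\be$. Since $\bM(1)\be=0$, the term $n=1$ is absent from the series, and $\bA(z)\be$ has a limit $\bs b$ as $z\to1$. Moreover,
\[
\be^T\bA(z)\be=\frac{zS\cos(\psi(z-1))-\sin(\psi z)}{\sin(\pi z)}-\cos\psi
\;\longrightarrow\;-\frac{S+(\pi-\psi)\cos\psi}{\pi}.
\]
This is the stated value, because $\pi-\psi=\pi\theta$ and $\cos\psi=-\cos(\pi\theta)$.
\end{proof}

The function $\sin x-x\cos x$ has derivative $x\sin x$. It increases from $0$ on $(0,\pi)$ and decreases to $-2\pi$ on $(\pi,2\pi)$. Hence $\be^T\bs b$ vanishes at exactly one point of $(0,2)$, which we denote by $\theta_*\approx1.4303$.

\section{Analysis of the integral equation}\label{sec:main}

We first find the powers that $\cL^+_\theta$ maps to power series. We then show that these powers determine the first $N+1$ Taylor coefficients bijectively, which gives Theorem~\ref{thm:odd}. The operator $\cL^-_\theta$ is handled by symmetry in Section~\ref{sec:even}.

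\subsection{Tangential odd, normal even case}

\subsubsection{The exponents and their vectors}

The exponents are the roots of the two equations
\begin{equation}\label{eq:root}
\sin(\alpha_jz)=zS,\qquad j=1,2 .
\end{equation}
To a root $z$ of the $j$th equation we attach a number $\zeta$ and a vector $(p,q)$. With $\beta=\alpha_j(z-1)/2$, they are
\begin{equation}\label{eq:zeta}
\begin{aligned}
\zeta&=-e^{-i\alpha_1z},&\quad (p,q)&=(\cos\beta,\,-\sin\beta)&\quad&\text{if } j=1,\\
\zeta&=e^{i\alpha_2z},& (p,q)&=(-\sin\beta,\,\cos\beta)&&\text{if } j=2.
\end{aligned}
\end{equation}
In both cases $e^{-i\psi}(p+iq)/(p-iq)=\zeta$, so $\bU(p,q)^T$ is a nonzero multiple of $(\zeta,1)^T$.

\begin{lem}\label{lem:null}
Suppose that $z$ satisfies~\eqref{eq:root} and that $\zeta$ is given by~\eqref{eq:zeta}. Then
\begin{equation}\label{eq:key}
\zeta-\zeta^{-1}=2iSz
\qquad\text{and}\qquad
\bM(z)\col\zeta1=\sin(\pi z)\col\zeta1 .
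\end{equation}
\end{lem}

\begin{proof}
The first identity is~\eqref{eq:root} written with exponentials. With $E=e^{i\psi z}$, it gives
\[
2i\,\bM(z)\col\zeta1
=\begin{bmatrix}(\zeta-\zeta^{-1})E&E-E^{-1}\\ E-E^{-1}&(\zeta-\zeta^{-1})E^{-1}\end{bmatrix}\col\zeta1
=\Big(\zeta E-\frac1{\zeta E}\Big)\col\zeta1 .
\]
Since $\zeta E$ is $-e^{-i\pi z}$ for $j=1$ and $e^{i\pi z}$ for $j=2$, the last factor is $2i\sin(\pi z)$.
\end{proof}

Suppose that $\theta\neq1$. We call $t^z(\zeta,1)^T$ a \emph{singular mode} if $z$ is a noninteger root of~\eqref{eq:root} with $\re z>0$ and $\zeta$ is given by~\eqref{eq:zeta}. By~\eqref{eq:key}, a singular mode is determined by $\zeta$. It also satisfies $\bA(z)(\zeta,1)^T=0$, so only the power series in~\eqref{eq:power} survives.

Few roots are lost by excluding integers. No integer $n\ge2$ is a root, by Lemma~\ref{lem:int}(a) and the identity $|\sin(n\alpha_j)|=|\sin(n\psi)|$. The number $z=1$ is a root only for $j=2$. It has $(p,q)=(0,1)$, which corresponds to the density $t\be$ of Lemma~\ref{lem:int}(c).

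Rachh and Serkh label the roots by their values at $\theta=1$. To describe the labels, we call a continuous function on $(0,2)$ a \emph{branch} if it is analytic except at finitely many points and continues itself analytically around each of these points through the upper half plane.

\begin{lem}\label{lem:branch}
For each $n\ge1$ and $j=1,2$, there is a unique branch $z_{n,j}(\theta)$ that satisfies the $j$th equation in~\eqref{eq:root} and has $z_{n,j}(1)=n$. It obeys
\begin{equation}\label{eq:strip}
(n-1)\pi<\re(\alpha_jz_{n,j})<(n+1)\pi ,
\end{equation}
and $z_{1,2}\equiv1$. For each $N$ and all but finitely many $\theta$, the $2N$ numbers $\zeta_{n,j}$, $n\le N$, attached to these roots by~\eqref{eq:zeta} are distinct.
\end{lem}

The proof is in Appendix~\ref{sec:roots}. We write $(p_{n,j},q_{n,j})$ for the vector attached to $z_{n,j}$.

\begin{rem}\normalfont
The exponents in \cite[Section~4.1.1]{RS} solve the same equations, equal $n$ at $\theta=1$, and are continued through the upper half plane. They therefore coincide with the $z_{n,j}$. The vectors in~\cite{RS} are null vectors of $\bU^{-1}\bA(z)\bU$, as are ours. They are unique up to scale unless $\sin(\psi z)=0$.
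\end{rem}

\subsubsection{Invertibility of the coefficient map}

The following lemma is the main step of the proof.

\begin{lem}\label{lem:cauchy}
Suppose that $\theta\ne1$ and $N\ge1$. Let $t^{z_k}(\zeta_k,1)^T$, $k=1,\dots,2N-1$, be distinct singular modes, let $x_k\in\C$, and put
\[
\bs g(n)=\sum_{k=1}^{2N-1}\frac{x_k}{n-z_k}\col{\zeta_k}{1}.
\]
If $\bM(n)\bs g(n)=0$ for $n=1,\dots,N$, then every $x_k$ is zero.
\end{lem}

\begin{proof}
Let $Q_n(\zeta)=\zeta^2-2inS\zeta-1$. By~\eqref{eq:key},
\[
\frac1{n-z_k}=\frac{-2iS\,\zeta_k}{Q_n(\zeta_k)} .
\]
Consider the linear functional $\Lambda(R)=\sum_k x_k\zeta_kR(\zeta_k)$ on rational functions without poles at the $\zeta_k$.

For $2\le n\le N$ the matrix $\bM(n)$ is invertible, so $\bs g(n)=0$. This says that $\Lambda$ vanishes on $\zeta/Q_n$ and on $1/Q_n$. For $n=1$ the hypothesis is $\bs f^T\bs g(1)=0$. Since
\[
\bs f^T\col\zeta1=e^{i\psi/2}(\zeta+e^{-i\psi})
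\qquad\text{and}\qquad
Q_1(\zeta)=(\zeta-e^{i\psi})(\zeta+e^{-i\psi}),
\]
this says that $\Lambda$ vanishes on $1/(\zeta-e^{i\psi})$.

The $Q_n$ are pairwise coprime, because $Q_n-Q_m=2i(m-n)S\zeta$ and $Q_n(0)\ne0$. The polynomial $Q=(\zeta-e^{i\psi})Q_2\cdots Q_N$ has degree $2N-1$. By partial fractions, $\Lambda(P/Q)=0$ for every polynomial $P$ of degree at most $2N-2$. Taking $P(\zeta)=\prod_{l\ne k}(\zeta-\zeta_l)$ gives $x_k\zeta_kP(\zeta_k)/Q(\zeta_k)=0$. The $\zeta_l$ are distinct and nonzero, so $x_k=0$.
\end{proof}

\begin{thm}\label{thm:any}
Suppose that $\theta\in(0,2)\setminus\{1,\theta_*\}$ and $N\ge1$. Let $t^{z_k}(\zeta_k,1)^T$, $k=1,\dots,2N-1$, be any distinct singular modes. For every $\C^2$-valued polynomial $\bh$ of degree at most $N$, there are unique $\bs c\in\C^2$ and $x_0,\dots,x_{2N-1}\in\C$ such that
\begin{equation}\label{eq:ansatz}
\bmu(t)=\bs c+x_0\,t\be+\sum_{k=1}^{2N-1}x_k\,t^{z_k}\col{\zeta_k}1
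\end{equation}
satisfies $\cT\bmu=\bh+O(t^{N+1})$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:power}, \ref{lem:int} and~\ref{lem:null}, $\cT\bmu$ is a power series convergent for $|t|<1$. Its coefficients of degree $0,\dots,N$ are $2N+2$ linear functions of the $2N+2$ unknowns. It suffices to show that the unknowns vanish when these coefficients do. Let $\bs g$ be as in Lemma~\ref{lem:cauchy}.

The constant coefficient is $\bA(0)\bs c$, so $\bs c=0$. The coefficient of $t$ is then $x_0\bs b-\bM(1)\bs g(1)/(2\pi)$. Multiplying by $\be^T$ gives $x_0\,\be^T\bs b=0$, so $x_0=0$ because $\theta\ne\theta_*$. The coefficient of $t^n$ is now $(-1)^n\bM(n)\bs g(n)/(2\pi)$ for $n=1,\dots,N$. By Lemma~\ref{lem:cauchy}, all the $x_k$ vanish.
\end{proof}

\begin{rem}\label{rem:sharp}\normalfont
Neither the distinctness of the modes nor the condition $\theta\neq\theta_*$ can be dropped. A repeated mode destroys uniqueness. At $\theta=\theta_*$, the row $\be^T$ annihilates both $\bs b$ and the range of $\bM(1)$. It therefore annihilates the coefficient of $t$ in $\cT\bmu$ for every density of the form~\eqref{eq:ansatz}, whichever modes are chosen. The angle $\pi\theta_*\approx257.45^\circ$ is also the critical angle in the wedge paradox of Sternberg and Koiter~\cite{SK}.
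\end{rem}

We can now prove the theorem of Rachh and Serkh for this parity class.

\begin{thm}\label{thm:odd}
Suppose that $N\ge1$. For all but finitely many $\theta\in(0,2)$, the following holds. For every $\C^2$-valued polynomial $\bh$ of degree at most $N$, there are unique $c_n,d_n\in\C$, $n=0,\dots,N$, such that
\begin{equation}\label{eq:final}
\bmu(t)=\col{c_0}{d_0}+\sum_{n=1}^N\left(
c_n\col{p_{n,1}}{q_{n,1}}t^{z_{n,1}}+d_n\col{p_{n,2}}{q_{n,2}}t^{z_{n,2}}\right)
\end{equation}
satisfies $\cL^+_\theta\bmu=\bh+O(t^{N+1})$. At each exceptional angle other than $\theta_*$, the same conclusion holds for a different choice of $2N$ roots of~\eqref{eq:root} with positive real part, and their vectors~\eqref{eq:zeta}.
\end{thm}

\begin{proof}
Suppose that $\theta\notin\{1,\theta_*\}$ and that the $\zeta_{n,j}$, $n\le N$, are distinct. By Lemma~\ref{lem:branch}, this excludes finitely many angles. The term with $(n,j)=(1,2)$ is a multiple of $t(0,1)^T$, and $\bU(0,1)^T=i\be$. The other $2N-1$ exponents have positive real part by~\eqref{eq:strip}. They are not integers, since the only positive integer root is $z=1$ with $j=2$, and it would repeat $\zeta_{1,2}$. Hence $\bU$ maps the other terms to nonzero multiples of distinct singular modes. Theorem~\ref{thm:any}, applied to $\bU\bh$, gives the first assertion.

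At any $\theta\notin\{1,\theta_*\}$, the bounds~\eqref{eq:strip} supply infinitely many distinct singular modes, and Theorem~\ref{thm:any} applies to any $2N-1$ of them. Finally, $\theta=1$ is not exceptional. There the kernel vanishes, $z_{n,j}=n$, and the two vectors multiplying $t^n$ have determinant $\cos(\pi(n-1))\ne0$.
\end{proof}

\subsection{Tangential even, normal odd case}\label{sec:even}

For this parity class, define
\[
\tilde z_{n,j}(\theta)=\overline{z_{n,3-j}(2-\theta)},\qquad
\col{\tilde p_{n,j}(\theta)}{\tilde q_{n,j}(\theta)}
=\col{\overline{p_{n,3-j}(2-\theta)}}{-\overline{q_{n,3-j}(2-\theta)}} .
\]
Replacing $\theta$ by $2-\theta$ exchanges $\alpha_1$ with $\alpha_2$ and changes the sign of $S$. Also, $\theta\mapsto2-\bar\theta$ preserves the upper half plane. Thus $\tilde z_{n,j}$ is the branch that satisfies
\begin{equation}\label{eq:root2}
\sin(\alpha_jz)=-zS
\end{equation}
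and equals $n$ at $\theta=1$. These are the exponents of \cite[Section~4.2.1]{RS}.

\begin{thm}\label{thm:even}
Theorem~\ref{thm:odd} holds for $\cL^-_\theta$, with $\tilde z_{n,j},\tilde p_{n,j},\tilde q_{n,j}$ in place of $z_{n,j},p_{n,j},q_{n,j}$. In the last assertion, $\theta_*$ is replaced by $2-\theta_*$ and~\eqref{eq:root} by~\eqref{eq:root2}, and the vectors are transformed in the same way.
\end{thm}

\begin{proof}
Let $\bD=\operatorname{diag}(1,-1)$. By~\eqref{eq:K}, the kernel is real and $\bK_{2-\theta}=-\bD\bK_\theta\bD$. Therefore
\[
\cL^-_\theta\big[\bD\bar\bmu\big]=\bD\,\overline{\cL^+_{2-\theta}\bmu}.
\]
Apply Theorem~\ref{thm:odd} at the angle $2-\theta$ to the polynomial $\bD\bar\bh$.
\end{proof}

\section{Conclusions and extensions}\label{sec:concl}

The invertibility of the coefficient map is an algebraic fact about a single angle. Lemma~\ref{lem:cauchy} uses only the relation $\zeta-\zeta^{-1}=2iSz$ and the distinctness of the $\zeta_k$. It does not matter which roots are chosen or how they vary with the angle. One may therefore take the roots in order of increasing real part, omitting repeated modes.

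Like the theorem of~\cite{RS}, our results concern the residual for fixed $N$. We make no claim about convergence as $N\to\infty$ or about the conditioning of the coefficient map. It would be interesting to know whether a similar parametrization simplifies the elastostatic problem of~\cite{XL}.

\appendix
\section{Proof of Lemma~\ref{lem:branch}}\label{sec:roots}

Confining the roots of such equations to vertical strips is a classical device; see, for example,~\cite{KMR}. Fix $N$ and $j$, and let $n\le N$. Put
\[
w=\alpha_jz,\qquad F(w)=\frac{\sin w}{w},\qquad \kappa(\theta)=\frac{S}{\alpha_j}=\pm F(\alpha_j).
\]
For $z\ne0$, equation~\eqref{eq:root} reads $F(w)=\kappa(\theta)$. The function $\kappa$ is entire and nonconstant. On $(0,2)$ it is real, satisfies $|\kappa|<1$, and vanishes only at $\theta=1$.

\medskip\noindent\emph{Location of the roots.}
No root lies on the imaginary axis, where $F\ge1$. For $\theta\ne1$, no root lies on a line $\re w=m\pi$ with $m\in\Z\setminus\{0\}$, since there $\sin w$ has zero real part and $\kappa w$ does not. Hence a root that depends continuously on $\theta$ and equals $n\pi$ at $\theta=1$ satisfies~\eqref{eq:strip}.

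Every root satisfies $\sinh|\im w|\le|\sin w|\le|w|$. The roots with $0\le\re w\le(N+1)\pi$ therefore lie in a compact set $W$ independent of $\theta$. The derivative $F'$ has finitely many zeros in $W$, and $\kappa$ takes each value finitely often on $[0,2]$. So all roots in $W$ are simple unless $\theta$ belongs to a finite set $\Theta_j$.

\medskip\noindent\emph{Continuation.}
Suppose that $F(w_0)=\kappa(\theta_0)$, and write $F(w)-F(w_0)=G(w)^m$ with $G$ conformal near $w_0$. The solutions near $(w_0,\theta_0)$ are
\begin{equation}\label{eq:local}
w=G^{-1}\big((\kappa(\theta)-\kappa(\theta_0))^{1/m}\big).
\end{equation}
Each determination is continuous on a small closed upper half disc centered at $\theta_0$. It is analytic there, except possibly at $\theta_0$ when $m>1$.

Start from the simple root $n\pi$ at $\theta=1$, and continue it as a branch to a maximal open subinterval of $(0,2)$. It stays in $W$, and it is analytic outside $\Theta_j$. Suppose that the interval has an endpoint $\theta_0\in(0,2)$. The limit points of the branch at $\theta_0$ form a nonempty connected set of roots, and hence a single root $w_0$. Near $\theta_0$ the branch is then one of the determinations in~\eqref{eq:local}, which extends it past $\theta_0$. This contradicts maximality, so $z_{n,j}=w/\alpha_j$ exists on all of $(0,2)$.

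Two branches of roots that meet at a simple root agree nearby, and hence everywhere by analytic continuation. This proves uniqueness, and in particular $z_{1,2}\equiv1$. It also shows that $z_{1,j}(\theta),\dots,z_{N,j}(\theta)$ are distinct when $\theta\notin\Theta_j$.

\medskip\noindent\emph{Coincidences between the two equations.}
Let $\theta\notin\Theta_1\cup\Theta_2\cup\{1\}$. Since $\zeta$ determines $z$, the only possible coincidence is $\zeta_{n,1}=\zeta_{n',2}$, with a common exponent $z$. In that case~\eqref{eq:zeta} gives $e^{2\pi iz}=-1$, so $z\in\frac12+\Z$. Adding the bounds~\eqref{eq:strip} for $j=1$ and $j=2$ gives $0<z<N+1$.

For each of these finitely many $z$, the entire function $\theta\mapsto\sin(\pi\theta z)-z\sin(\pi\theta)$ is nonzero at $\theta=1$. It therefore has finitely many zeros in $[0,2]$. Outside these zeros, the $\zeta_{n,j}$ are distinct. \qed

\begin{thebibliography}{99}

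\bibitem{DM} W.~R. Dean and P.~E. Montagnon, ``On the steady motion of viscous liquid in a corner,'' \emph{Proc. Cambridge Philos. Soc.} 45 (1949), 389--394.

\bibitem{W} M.~L. Williams, ``Stress singularities resulting from various boundary conditions in angular corners of plates in extension,'' \emph{J. Appl. Mech.} 19 (1952), 526--528.

\bibitem{Mof} H.~K. Moffatt, ``Viscous and resistive eddies near a sharp corner,'' \emph{J. Fluid Mech.} 18 (1964), 1--18.

\bibitem{KMR} V.~A. Kozlov, V.~G. Maz'ya and J.~Rossmann, \emph{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations}, American Mathematical Society, 2001.

\bibitem{Mit} I.~Mitrea, ``On the spectra of elastostatic and hydrostatic layer potentials on curvilinear polygons,'' \emph{J. Fourier Anal. Appl.} 8 (2002).

\bibitem{MOT} I.~Mitrea, K.~Ott and W.~Tucker, ``Invertibility properties of singular integral operators associated with the Lam\'e and Stokes systems on infinite sectors in two dimensions,'' \emph{Integral Equations Operator Theory} 89 (2017).

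\bibitem{SR} K.~Serkh and V.~Rokhlin, ``On the solution of elliptic partial differential equations on regions with corners,'' \emph{J. Comput. Phys.} 305 (2016), 150--171.

\bibitem{S} K.~Serkh, ``On the solution of elliptic partial differential equations on regions with corners II: Detailed analysis,'' \emph{Appl. Comput. Harmon. Anal.} 46 (2019), 250--287.

\bibitem{RS} M.~Rachh and K.~Serkh, ``On the solution of Stokes equation on regions with corners,'' arXiv:1711.04072 (2017); published in \emph{Comm. Pure Appl. Math.} 73 (2020). References and comparisons are to the arXiv version.

\bibitem{HR} J.~Hoskins and M.~Rachh, ``On the solution of Laplace's equation in the vicinity of triple-junctions,'' arXiv:1907.10718 (2019).

\bibitem{XL} B.~Xie and J.~Lai, ``A singularity guided Nystr\"om method for elastostatics on two dimensional domains with corners,'' arXiv:2512.18208 (2025).

\bibitem{HLXZ} W.~Hua, J.~Lai, B.~Xie and L.~Zhang, ``Singularity analysis of Laplace boundary integral equations on three-dimensional domains with corners,'' arXiv:2610.35664 (2026).

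\bibitem{GKM} L.~Greengard, M.~C. Kropinski and A.~Mayo, ``Integral equation methods for Stokes flow and isotropic elasticity in the plane,'' \emph{J. Comput. Phys.} 125 (1996), 403--414.

\bibitem{SK} E.~Sternberg and W.~T. Koiter, ``The wedge under a concentrated couple: a paradox in the two-dimensional theory of elasticity,'' \emph{J. Appl. Mech.} 25 (1958), 575--581.

\end{thebibliography}

\end{document}
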